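\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\DeclareMathOperator{\supp}{supp}

\title[Separated sources and receivers]{Beyond the Reduction to Local Data: the Fractional Calder\'on Problem with Separated Sources and Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

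\begin{document}

\begin{abstract}
We study the anisotropic fractional Calder\'on problem on closed manifolds when Dirichlet data are prescribed on one open set, Neumann data are measured on another, and the medium between the two is unknown. We prove that these data determine the manifold, the metric, the domain and the potential in three situations: in every dimension if the (possibly disconnected) exterior is known; on every surface; and, for every metric in every dimension, if the domain is generic. In the last two cases the metric need only be known on the two measurement sets. No spectral or dynamical condition is imposed. For the local operator, uniqueness fails on such pairs of sets even if all frequencies are measured. Fractional exterior data are therefore strictly more informative than wave, heat or resolvent data, and the reduction to these data cannot be reversed. The proof shows that the unknown normalization constants of the eigenfunctions form an operator which commutes with the distance to the domain.
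\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks whether measurements for a fractional elliptic operator can contain information which is absent from all corresponding measurements for the local operator. By the reductions in \cite{GU21,CGRU23}, fractional exterior data determine the local Dirichlet-to-Neumann map, and \cite{CGRU23} raises the question of what is lost in this passage. Part of the answer is known: the fractional data also determine the local data at all other frequencies. This is how the anisotropic fractional problem was solved in \cite{FGKU25,FGK25,FKU26}. We show that there is a further surplus. We use it to solve an inverse problem whose local counterpart is not uniquely solvable, namely the problem in which sources and receivers are separated by an unknown medium.

We begin by describing the two kinds of data. Let $(M,g)$ be a closed, connected, smooth Riemannian manifold of dimension $n\geq2$ and let $L=-\Delta_g$. Let $W_1,W_2\subset M$ be non-empty open sets, which carry the sources and the receivers.

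By the \emph{local data} we mean the numbers
\begin{align}\label{eq:local}
\la \varphi(L)f,h\ra,\qquad f\in C_c^\infty(W_1),\ h\in C_c^\infty(W_2),\ \varphi \mbox{ a bounded Borel function}.
\end{align}
Knowing them amounts to knowing the source-to-solution map from $W_1$ to $W_2$ for the wave equation, for the heat equation, or for the resolvent of $L$ at all frequencies.

For the \emph{fractional data}, fix $s\in(0,1)$. Let $\Omega\subset M$ be a \emph{smooth domain}, that is, the interior of a compact $n$-dimensional submanifold with non-empty smooth boundary. Neither $\Omega$ nor $\Omega_e:=M\setminus\overline\Omega$ has to be connected. Let $q\in L^\infty(\Omega)$ be real-valued, and suppose that zero is not a Dirichlet eigenvalue of $L^s+q$ in $\Omega$. We call $(M,g,\Omega,q)$ a \emph{system}. If $W_1,W_2\subset\Omega_e$ and $f\in C_c^\infty(W_1)$, let $u_f$ be the weak solution of
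\begin{align*}
(L^s+q)u_f&=0\mbox{ in }\Omega,\\
u_f&=f\mbox{ in }\Omega_e.
\end{align*}
The measurement is the partial exterior Dirichlet-to-Neumann map
\begin{align*}
\Lambda:C_c^\infty(W_1)\to\cD'(W_2),\qquad f\mapsto (L^su_f)|_{W_2}.
\end{align*}

\subsection{Main results}
We compare two systems $(M_j,g_j,\Omega_j,q_j)$, $j=1,2$, with the same $s$, under the following hypothesis.
\begin{itemize}
\item[(A)] The manifolds $M_1,M_2$ have a common open subset $O$ on which $g_1=g_2$. The non-empty open sets $W_1,W_2\subset O$ lie in the exterior of both domains, and $\Lambda_1=\Lambda_2$.
\end{itemize}
The set $O$ is the known part of the medium, and $O=W_1\cup W_2$ is allowed. We write $O_i$ for the union of those components of $O$ which meet $W_i$. The two systems are called \emph{equivalent} if there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ with
\begin{align*}
\Phi=\mathrm{Id}\mbox{ on }O_1\cup O_2,\qquad \Phi(\Omega_1)=\Omega_2,\qquad q_1=q_2\circ\Phi.
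\end{align*}
Equivalent systems have the same map $\Lambda$, so this is the best possible conclusion. We are interested in the case $O_1\cap O_2=\emptyset$, in which unique continuation cannot bring sources and receivers together.

Our first result treats the usual situation of a known exterior, with no condition on the position of $W_1$ and $W_2$.

\begin{thm}\label{thm:exterior}
Let $n\geq2$ and assume (A). If $O_1$ contains a connected component of $M_1\setminus\overline{\Omega_1}$, then the two systems are equivalent. In particular, they are equivalent whenever they have the same exterior, with the same metric on it.
\end{thm}

In two dimensions nothing has to be known outside of the measurement sets.

\begin{thm}\label{thm:surfaces}
Let $n=2$ and assume (A). Then the two systems are equivalent.
\end{thm}

In higher dimensions the same holds for every metric, provided that the domain avoids an exceptional set.

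\begin{thm}\label{thm:generic}
Let $(M_1,g_1)$ be any closed, connected, smooth Riemannian manifold of dimension $n\geq2$. There is a set $\mathcal G$ of smooth domains in $M_1$, residual in the $C^\infty$ topology and depending only on $(M_1,g_1)$, with the following property. If $\Omega_1\in\mathcal G$ and (A) holds, then the two systems are equivalent.
\end{thm}

We stress that all three theorems leave the second system arbitrary, including its topology.

\subsection{Obstructions to reversing the reduction}
None of these theorems can be proved by passing to the local data.

\begin{prop}\label{prop:strict}
\begin{itemize}
\item[(i)] If (A) holds, then the local data \eqref{eq:local} of the two systems agree.
\item[(ii)] For every $n\geq2$ there are non-isometric smooth metrics $g_1,g_2$ on $\T^n$ and a smooth domain $\Omega$ with the following properties. The exterior $\Omega_e$ has two components $E_1,E_2$, we have $g_1=g_2$ on $\Omega_e$, and the local data from $E_1$ to $E_2$ agree. For these metrics and $q=0$ we have $\Lambda_1\neq\Lambda_2$, for all $s\in(0,1)$ and all non-empty open sets $W_i\subset E_i$.
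\end{itemize}
\end{prop}

Thus the fractional data determine the local data at all frequencies, and the converse is false. Non-isometric manifolds with equal wave data on disjoint sets were constructed by Ylinen \cite{Y26}, and we claim no novelty for this phenomenon. We give an explicit pair because we need one with a common exterior. The same pair shows that the additional hypotheses of Theorems \ref{thm:exterior} and \ref{thm:generic} cannot simply be dropped.

\begin{prop}\label{prop:sharp}
For every $n\geq3$ there are two systems with $q_1=q_2=0$ which satisfy (A) and whose manifolds are not isometric.
\end{prop}

We do not classify the exceptional domains in dimensions $n\geq3$. Also, our argument uses that $L$ has discrete spectrum, and we do not treat the corresponding problem in $\R^n$.

\subsection{Outline of the proof}
We explain the mechanism informally, for a simple spectrum. The local data show that the normalized eigenfunctions satisfy $\phi_k^2=c_k\phi_k^1$ on $W_1$ and $\phi^2_k=c_k^{-1}\phi^1_k$ on $W_2$, where the superscript labels the system. The whole difficulty is that the constants $c_k$ are unknown.

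Let $T_j$ be the solution operator of the Dirichlet problem in $\Omega_j$. It does not commute with $L_j$, and for this reason the fractional data retain its matrix entries:
\[
\la T_1\phi^1_k,\phi^1_l\ra=c_kc_l^{-1}\la T_2\phi^2_k,\phi^2_l\ra .
\]
Since $T_1$ and $T_2$ are symmetric, $c_k^2=c_l^2$ whenever such an entry is non-zero. In other words, the operator $B\phi^1_k=c_k^2\phi^1_k$ commutes with $T_1$. It then commutes with $\one_{\Omega_1}$ and, by unique continuation for waves, with the signed distance $\sigma$ to $\p\Omega_1$.

We know that $\la Bf,f\ra=\|f\|^2$ on $L^2(O_1)$ and that $\la B^{-1}h,h\ra=\|h\|^2$ on $L^2(O_2)$. Multiplication by $e^{i\sigma/\hbar}$ turns a fixed function $v$ into a wave packet which travels normally to $\p\Omega_1$, and it does not change the spectral measure of $B$ in the state $v$. If the packet visits both $O_1$ and $O_2$, we obtain $\la(B+B^{-1}-2)v,v\ra\leq0$, which forces $B=\mathrm{Id}$. This gives Theorem \ref{thm:exterior}. On a surface, $B$ also commutes with an ordinary differential operator on $\p\Omega_1$, and we deduce that $B$ and $B^{-1}$ are bounded. This suffices for Theorem \ref{thm:surfaces}. For a generic domain only scalars commute with both $L_1$ and $\one_{\Omega_1}$, which gives Theorem \ref{thm:generic}.

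\subsection{Relation to the literature}
The fractional Calder\'on problem originates in \cite{GSU20}. There have been two approaches to its leading coefficients. The first reduces the problem to the classical one, by the heat semigroup \cite{GU21} or by the Caffarelli--Silvestre extension \cite{CGRU23}; see \cite{BR26} for a quantitative version. The second recovers the local data \eqref{eq:local} with $W_1=W_2$ and applies the boundary control method \cite{BK92,KKL01}. It settled the problem on closed manifolds \cite{F24,FGKU25}, later also in the presence of a potential \cite{FKU24,FKU26}. For exterior data in $\R^n$, uniqueness for arbitrary $W_1,W_2$ was proved in \cite{FGK25}. There the exterior is known and connected, so that $O_1=O_2$ in our notation. A solution of the smooth local anisotropic problem, with input and observation on the same boundary patch, has been announced in \cite{OAI26}. To our knowledge, all previous fractional results recover the metric from data of a local problem.

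For separated sets the local problem behaves differently. At a fixed frequency there are counterexamples \cite{DKN15}. For waves, uniqueness is known for touching sets and for three sets \cite{LO10}, and under lower bounds for eigenfunctions on one of the sets \cite{LO14,LNOY23}. Ylinen \cite{Y26} proved uniqueness in the class of closed manifolds with lower bounds of the form $ce^{-C\lambda^\theta}$, $\theta<\frac12$. He also showed that it fails at the universally valid exponent $\theta=\frac12$. Our theorems require no bound of this kind.

We use several ideas from these works. The view of the problem as one about normalization constants is found in \cite{LO14,FKU24}. Proposition \ref{prop:spectral} builds on the moment argument of \cite{FGKU25} and on its twofold use in \cite{FKU26}. In the latter work the solution operator is eliminated, whereas here it is the main source of information. Proposition \ref{prop:bounded} adapts the geometric argument of Lassas and Oksanen \cite{LO14}. The new ingredients are the commutation principle of Theorem \ref{thm:commute} and its consequences in Sections \ref{sec:ext}--\ref{sec:gen}.

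\subsection{Notation and standard tools}
\begin{itemize}
\item We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $L^2(M)$, and we regard $L^2(A)$, $A\subset M$, as a subspace. The distance is $d$, open balls are $B(x,r)$, and $C(t):=\cos(t\sqrt L)$.
\item For $\lambda\geq0$, $P_\lambda$ is the orthogonal projection onto $\cH_\lambda:=\ker(L-\lambda)$. An index $j$ refers to the $j$-th system.
\item $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(M)$. For $F\in L^2(M)$ let $TF\in\widetilde H^s(\Omega)$ be the weak solution of $(L^s+q)u=F$ in $\Omega$. The operator $T$ is bounded and self-adjoint on $L^2(M)$, and $\ker T=L^2(\Omega_e)$. Since $u_f=f-TL^sf$, we have
\begin{align}\label{eq:DN}
\la\Lambda f,h\ra=\la L^sf,h\ra-\la TL^sf,L^sh\ra .
\end{align}
\end{itemize}
We use four classical results.
\begin{itemize}
\item[(T1)] A solution of $(L-\lambda)u=0$ on a connected open set vanishes if it vanishes on a non-empty open subset. Hence $P_\lambda C_c^\infty(A)=\cH_\lambda$ for every non-empty open $A\subset M$.
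\item[(T2)] For a non-empty open set $A$ and $r>0$, the closed span of $\{C(t)v:\ v\in L^2(A),\ |t|<r\}$ is $L^2(\{d(\cdot,A)<r\})$. This combines finite speed of propagation with Tataru's theorem \cite{T95}; see \cite{KKL01,LO14}.
\item[(T3)] Let $v\in C^\infty(M)$ and $t\in\R$, and let $\sigma$ be real and smooth near $\supp v$. If the open set $A$ contains $\exp_x(t\nabla\sigma(x))$ for all $x\in\supp v$, then $\|\one_{M\setminus A}e^{-it\hbar L/2}(e^{i\sigma/\hbar}v)\|\to0$ as $\hbar\to0$. This follows from Egorov's theorem \cite{Z12}.
\item[(T4)] Let $\iota$ be the injectivity radius and $d(x,y)<\iota$. The distribution $t\mapsto\sum_\mu\cos(t\sqrt\mu)P_\mu(x,y)$ is smooth on $(0,\iota)\setminus\{d(x,y)\}$, and it is singular at $t=d(x,y)$ if $x\neq y$. This follows from the Hadamard parametrix \cite{S14}.
\end{itemize}

\subsection{Organization of the article}
Section \ref{sec:comm} establishes the commutation principle. In Section \ref{sec:rec} we show that bounded normalization constants suffice for uniqueness. Sections \ref{sec:ext}, \ref{sec:surf} and \ref{sec:gen} contain the proofs of Theorems \ref{thm:exterior}, \ref{thm:surfaces} and \ref{thm:generic}. The examples are constructed in Section \ref{sec:ex}. Hypothesis (A) is in force in Sections \ref{sec:comm}--\ref{sec:gen}.

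\section{A commutation principle}\label{sec:comm}

\subsection{The spectral content of the data}
For a smooth function $w$ on $\R$ which is bounded with all its derivatives, set
\[
Dw(t):=c_s\int_0^\infty\frac{2w(t)-w(t+\tau)-w(t-\tau)}{\tau^{1+2s}}\,d\tau ,
\]
where $c_s>0$ is chosen so that $D\cos(kt)=k^{2s}\cos(kt)$ for $k\geq0$. Then $D_tC(t)f=L^sC(t)f$ for smooth $f$. We recall the antilocality of $D$.

\begin{lem}\label{lem:anti}
If $w$ is even and $w=Dw=0$ on $(-\delta,\delta)$, then $w=0$.
\end{lem}

\begin{proof}
For $|t|<\delta$ we have $0=\int_{|\tau|\geq\delta}w(\tau)|t-\tau|^{-1-2s}d\tau$. Taking derivatives of order $2k$ at $t=0$ gives $\int_\delta^\infty w(\tau)\tau^{-1-2s-2k}d\tau=0$ for all $k\geq0$. Polynomials in $\tau^{-2}$ are dense in $C([\delta,\infty])$, so the finite measure $w(\tau)\tau^{-1-2s}d\tau$ on $[\delta,\infty)$ vanishes.
\end{proof}

\begin{prop}\label{prop:spectral}
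For all $\lambda,\mu\geq0$ we have
\begin{align}
\la P^1_\lambda f,h\ra&=\la P^2_\lambda f,h\ra, && f\in L^2(O_1),\ h\in L^2(O_2),\label{eq:P}\\
\la T_1P^1_\lambda f,P^1_\mu h\ra&=\la T_2P^2_\lambda f,P^2_\mu h\ra, && f\in C_c^\infty(W_1),\ h\in C_c^\infty(W_2).\label{eq:T}
\end{align}
\end{prop}

\begin{proof}
Fix $f\in C_c^\infty(W_1)$ and $h\in C_c^\infty(W_2)$. By finite speed of propagation there is $\delta>0$ such that, for $|t|<\delta$, the functions $C_j(t)f$ and $C_j(t)h$ are independent of $j$ and belong to $C_c^\infty(W_1)$ and $C_c^\infty(W_2)$, respectively. Define
\begin{align*}
F(t,\tau)&:=\la C_1(t)f,C_1(\tau)h\ra-\la C_2(t)f,C_2(\tau)h\ra,\\
G(t,\tau)&:=\la T_1C_1(t)f,C_1(\tau)h\ra-\la T_2C_2(t)f,C_2(\tau)h\ra .
\end{align*}
These functions are smooth, even in each variable, and bounded with all derivatives. With $\Box:=\p_t^2-\p_\tau^2$ we have $\Box F=0$. Since $T_j$ annihilates $L^2(W_1)$,
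\begin{align}\label{eq:strip}
G=0\mbox{ on the strip }\mathcal S:=\{|t|<\delta\}\times\R .
\end{align}

\emph{Step 1: Continuation in $\tau$.} Let $|t|,|\tau|<\delta$. Then $F=0$ by the choice of $\delta$. Also $D_tG=0$, because $T_j$ is self-adjoint and annihilates $L^2(W_2)$. By \eqref{eq:DN},
\[
D_\tau(F-D_tG)=\la(\Lambda_1-\Lambda_2)C(t)f,C(\tau)h\ra=0 .
\]
Lemma \ref{lem:anti} in the variable $\tau$ shows that $F=D_tG$ on $\mathcal S$.

\emph{Step 2: Continuation in $t$.} On $\mathcal S$ we have $\Box G=0$ by \eqref{eq:strip}, and $D_t\Box G=\Box F=0$ by Step 1. Lemma \ref{lem:anti} in the variable $t$ gives $\Box G=0$ on $\R^2$. By \eqref{eq:strip} and d'Alembert's formula, $G=0$ on $\R^2$. Consequently $F(0,\cdot)=0$.

\emph{Step 3: Conclusion.} The eigenfunction expansions of $F(0,\cdot)$ and $G$ are absolutely convergent cosine series, so their coefficients vanish. This proves \eqref{eq:T}, as well as \eqref{eq:P} for our $f$ and $h$. The function $P^1_\lambda f-P^2_\lambda f$ solves $(L-\lambda)u=0$ in $O$ and vanishes on $W_2$. By (T1) it vanishes on $O_2$, so \eqref{eq:P} extends to $h\in L^2(O_2)$. The same argument applied to $P^1_\lambda h-P^2_\lambda h$ extends it to $f\in L^2(O_1)$.
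\end{proof}

Summing \eqref{eq:P} against $\varphi(\lambda)$ proves Proposition \ref{prop:strict}(i).

\subsection{The normalization constants}
Let $f\in L^2(O_1)$. By \eqref{eq:P} and (T1), $P^1_\lambda f=0$ if and only if $P^2_\lambda f=0$. Using (T1) once more, we obtain a linear bijection $U_\lambda:\cH^1_\lambda\to\cH^2_\lambda$ with
\begin{align}\label{eq:U}
U_\lambda P^1_\lambda f=P^2_\lambda f\quad(f\in L^2(O_1)),\qquad U_\lambda^*P^2_\lambda h=P^1_\lambda h\quad(h\in L^2(O_2)).
\end{align}
The first identity is the definition, and the second is \eqref{eq:P}. With $T^j_{\mu\lambda}:=P^j_\mu T_j|_{\cH^j_\lambda}$, equation \eqref{eq:T} becomes
\begin{align}\label{eq:UT}
U_\mu T^1_{\mu\lambda}=T^2_{\mu\lambda}U_\lambda .
\end{align}

Put $B_\lambda:=U_\lambda^*U_\lambda$, and let $\Sigma\subset(0,\infty)$ be the countable set of all eigenvalues of all $B_\lambda$. For $b\in\Sigma$ let $Q_b$ be the orthogonal projection of $L^2(M_1)$ onto $\bigoplus_\lambda\ker(B_\lambda-b)$. These projections are non-zero and mutually orthogonal, and their sum is the identity. For $v\in L^2(M_1)$ we set
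\[
\cN_\pm(v):=\sum_{b\in\Sigma}b^{\pm1}\|Q_bv\|^2\in[0,\infty].
\]
Finally, let $\sigma:=d_1(\cdot,\Omega_1)-d_1(\cdot,M_1\setminus\overline{\Omega_1})$ be the signed distance to $\p\Omega_1$.

\begin{thm}\label{thm:commute}
The following statements hold.
\begin{itemize}
\item[(i)] $\cN_+(f)=\|f\|^2$ for $f\in L^2(O_1)$, and $\cN_-(h)=\|h\|^2$ for $h\in L^2(O_2)$.
\item[(ii)] Each $Q_b$ commutes with $L_1$, with $\one_{\Omega_1}$, and with multiplication by every bounded Borel function of $\sigma$.
\item[(iii)] No $Q_b$ vanishes on $L^2(A)$ for a non-empty open set $A\subset M_1$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:U},
\[
\cN_+(f)=\sum_\lambda\|U_\lambda P^1_\lambda f\|^2=\sum_\lambda\|P^2_\lambda f\|^2,\qquad
\cN_-(h)=\sum_\lambda\|(U^*_\lambda)^{-1}P^1_\lambda h\|^2=\sum_\lambda\|P^2_\lambda h\|^2 .
\]
This is (i).

By construction $Q_b$ commutes with every $P^1_\lambda$, and hence with $L_1$. If $Q_b$ vanished on $L^2(A)$, it would vanish on $P^1_\lambda L^2(A)=\cH^1_\lambda$ for all $\lambda$. This proves (iii).

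Next, exchange $\lambda$ and $\mu$ in \eqref{eq:UT} and take adjoints. Since $T_1,T_2$ are self-adjoint, this gives $T^1_{\mu\lambda}U_\lambda^*=U_\mu^*T^2_{\mu\lambda}$. Therefore
\[
B_\mu T^1_{\mu\lambda}=U_\mu^*T^2_{\mu\lambda}U_\lambda=T^1_{\mu\lambda}B_\lambda .
\]
Thus $T^1_{\mu\lambda}$ maps $\ker(B_\lambda-b)$ into $\ker(B_\mu-b)$, and $Q_b$ commutes with $T_1$. It then commutes with the projection onto $\ker T_1$, that is, with $1-\one_{\Omega_1}$.

Let $A$ be $\Omega_1$ or its exterior. The projection $Q_b$ preserves $L^2(A)$ and commutes with $C_1(t)$. By (T2) it preserves $L^2(\{d_1(\cdot,A)<r\})$ for every $r>0$. Being self-adjoint, it commutes with the projections onto these spaces, and so with multiplication by $d_1(\cdot,A)$. It follows that $Q_b$ commutes with $\sigma$ and with its bounded Borel functions.
\end{proof}

\section{Reconstruction from bounded normalization constants}\label{sec:rec}

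All three theorems will be reduced to the following statement. Its second step follows the method of \cite{LO14}.

\begin{prop}\label{prop:bounded}
If $\Sigma\subset[C^{-1},C]$ for some $C\geq1$, then the two systems are equivalent.
\end{prop}

\begin{proof}
By assumption, $U:=\bigoplus_\lambda U_\lambda$ is an isomorphism from $L^2(M_1)$ to $L^2(M_2)$, and $UC_1(t)=C_2(t)U$. Put $V:=(U^*)^{-1}$. Then $V\cH^1_\lambda=\cH^2_\lambda$.

\emph{Step 1: Matching maps.} Let $\Psi$ be an isometry of an open set $A\subset M_1$ onto an open subset of $M_2$. We call $\Psi$ \emph{matching} if $(V\phi)\circ\Psi=\phi$ on $A$ for all eigenfunctions $\phi$ of $L_1$. Since $\la Uv,V\phi\ra=\la v,\phi\ra$, this is equivalent to $Uv=v\circ\Psi^{-1}$ for all $v\in L^2(A)$. By \eqref{eq:U}, the identity on $O_1$ is matching.

If $\Psi$ is matching and $z\in A$, then $U$ maps $L^2(B_1(z,\varepsilon))$ onto $L^2(B_2(\Psi z,\varepsilon))$ for small $\varepsilon$. As $U$ and $U^{-1}$ are bounded, (T2) yields
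\begin{align}\label{eq:balls}
UL^2(B_1(z,r))=L^2(B_2(\Psi z,r))\qquad\mbox{for all }z\in A,\ r>0 .
\end{align}

\emph{Step 2: Extension by a fixed radius.} Let $r_0>0$ be smaller than both injectivity radii. We claim that a matching map $\Psi$ defined on a small ball $A$ around $y$ extends to a matching map on $B_1(y,r_0)$. Extend $\Psi$ as the diffeomorphism $\exp_{\Psi y}\circ\, d\Psi_y\circ\exp_y^{-1}$. We first show that
\begin{align}\label{eq:dist}
d_1(x,z)=d_2(\Psi x,\Psi z)\qquad\mbox{for }x\in B_1(y,r_0)\setminus\{y\},\ z\in A .
\end{align}
Write $x=\exp_y(t\theta)$ with $|\theta|=1$ and $0<t<r_0$. Choose $0<\delta<t$ with $y':=\exp_y(\delta\theta)\in A$. For $\eta>0$ consider the open sets
\[
X_1(\eta):=B_1(y',t-\delta+\eta)\setminus\overline{B_1(y,t)},\qquad
X_2(\eta):=B_2(\Psi y',t-\delta+\eta)\setminus\overline{B_2(\Psi y,t)} .
\]
The closure of $X_1(\eta)$ contains $x$, as one sees by prolonging the radial geodesic. Moreover, $X_1(\eta)$ shrinks to $x$ as $\eta\to0$. Indeed, a limit point $p$ satisfies $d_1(p,y')\leq t-\delta$ and $d_1(p,y)\geq t$. The path from $y$ through $y'$ to $p$ is then minimizing, hence unbroken, and $p=x$. The same holds for $X_2(\eta)$ and $\Psi x$.

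Let $r>d_1(x,z)$. For small $\eta$ we have $X_1(\eta)\subset B_1(z,r)$, that is,
\[
L^2(B_1(y',t-\delta+\eta))\subset L^2(B_1(y,t))+L^2(B_1(z,r)).
\]
By \eqref{eq:balls} the corresponding inclusion holds in $M_2$. Hence $X_2(\eta)\subset\overline{B_2(\Psi z,r)}$, and $d_2(\Psi x,\Psi z)\leq r$. Exchanging the roles of the manifolds proves \eqref{eq:dist}.

For fixed $x$ and for $z$ close to $y$, both sides of \eqref{eq:dist} are smooth near $x$. Their common differential has length one for both $g_1$ and $\Psi^*g_2$. As $z$ varies, these differentials fill an open subset of the unit cosphere at $x$. So the two dual metrics agree on an open cone, and $g_1=\Psi^*g_2$. Now (T1), applied to $(V\phi)\circ\Psi-\phi$, shows that the extension is matching.

\emph{Step 3: Globalization.} By Step 2 and connectedness, the domains of the matching maps cover $M_1$. The eigenfunctions of $L_2$ separate points, so any two matching maps agree where both are defined. They therefore define a local isometry $\Phi:M_1\to M_2$ with $(V\phi)\circ\Phi=\phi$ for all eigenfunctions $\phi$. The map $\Phi$ is injective because the eigenfunctions of $L_1$ separate points. It is surjective because its image is open and closed. Thus $\Phi$ is an isometry, and $Uv=Vv=v\circ\Phi^{-1}$. By \eqref{eq:U}, $\Phi$ is the identity on $O_1\cup O_2$.

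\emph{Step 4: The domain and the potential.} We identify the manifolds through $\Phi$. Then \eqref{eq:UT} says that $T_1=T_2=:T$. Comparing kernels gives $\Omega_1=\Omega_2=:\Omega$. For $v\in C_c^\infty(\Omega)$ and $j=1,2$ we have $T(L^sv+q_jv)=v$. Hence $(q_1-q_2)v\in\ker T=L^2(\Omega_e)$, and $q_1=q_2$.
\end{proof}

\section{Transport along normal geodesics and proof of Theorem \ref{thm:exterior}}\label{sec:ext}

In this and the next two sections we work on $M_1$ and drop the index of the system. The function $\sigma$ is smooth near $\p\Omega$. For $z\in\p\Omega$ let $\gamma_z(t):=\exp_z(t\nabla\sigma(z))$, $t\in\R$, be the complete normal geodesic.

\begin{lem}\label{lem:transport}
If $\gamma_z$ meets $O_1$, then $z$ has a neighbourhood $A$ such that $\cN_+(v)\leq\|v\|^2$ for all $v\in L^2(A)$. If $\gamma_z$ meets $O_2$, the same holds for $\cN_-$.
\end{lem}

\begin{proof}
Suppose that $\gamma_z(t)\in O_1$. Choose $A$ so small that $\sigma$ is smooth on $A$ and $\exp_x(t\nabla\sigma(x))\in O_1$ for all $x\in A$. For $v\in C_c^\infty(A)$ put
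\[
v_\hbar:=e^{-it\hbar L/2}(e^{i\sigma/\hbar}v).
\]
By (T3), $\|v_\hbar-\one_{O_1}v_\hbar\|\to0$. For $R>0$ the operator $B_R:=\sum_b\min\{b,R\}Q_b$ is bounded. By Theorem \ref{thm:commute}(ii) it commutes with the two unitary operators in the definition of $v_\hbar$. Using Theorem \ref{thm:commute}(i), we obtain
\[
\la B_Rv,v\ra=\la B_Rv_\hbar,v_\hbar\ra\leq\cN_+(\one_{O_1}v_\hbar)+o(1)\leq\|v\|^2+o(1)\qquad\mbox{as }\hbar\to0 .
\]
So $\la B_Rv,v\ra\leq\|v\|^2$, and this extends to $v\in L^2(A)$ by density. Now let $R\to\infty$. For $O_2$ one replaces $b$ by $b^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exterior}]
Let $E\subset O_1$ be a component of $\Omega_e$. Its boundary is a non-empty union of components of $\p\Omega$. Fix $p\in W_2$ and let $z\in\p E$ be a point closest to $p$. A minimizing geodesic from $p$ to $z$ is normal to $\p E$, so $\gamma_z$ passes through $p\in O_2$. Also $\gamma_z(t)\in E\subset O_1$ for small $t>0$.

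By Lemma \ref{lem:transport} there is a neighbourhood $A$ of $z$ such that
\[
\sum_{b\in\Sigma}\frac{(b-1)^2}{b}\|Q_bv\|^2=\cN_+(v)+\cN_-(v)-2\|v\|^2\leq0\qquad\mbox{for all }v\in L^2(A).
\]
Hence $Q_b$ vanishes on $L^2(A)$ for $b\neq1$. Theorem \ref{thm:commute}(iii) gives $\Sigma=\{1\}$, and Proposition \ref{prop:bounded} applies.
\end{proof}

\begin{rmk}
The proof only uses that some geodesic normal to $\p\Omega_1$ meets both $O_1$ and $O_2$. This condition alone therefore implies equivalence, in every dimension.
\end{rmk}

\section{Proof of Theorem \ref{thm:surfaces}}\label{sec:surf}

Let $n=2$, so that $\p\Omega$ is a union of finitely many circles. For small $\varepsilon$ the collar $\mathcal C:=\{|\sigma|<\varepsilon\}$ has coordinates $(r,z)\in(-\varepsilon,\varepsilon)\times\p\Omega$, where $r=\sigma$ and
\[
g=dr^2+\alpha(r,z)^2dz^2,\qquad\alpha(0,z)=1 .
\]
We identify $L^2(\mathcal C)$ with $L^2((-\varepsilon,\varepsilon);L^2(\p\Omega))$ by the unitary map $u\mapsto\alpha^{1/2}u$. Then $L$ becomes $-\p_r^2+K_r$, where
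\[
K_r=-\alpha^{-1/2}\p_z\,\alpha^{-1}\p_z\,\alpha^{-1/2}+\alpha^{-1/2}(\p_r^2\alpha^{1/2}).
\]
In particular, $K_0=-\p_z^2+V_0(z)$ with a smooth real function $V_0$.

\begin{lem}\label{lem:tangential}
On $L^2(\mathcal C)$ we have $Q_b=\mathrm{Id}\otimes Q_b^\p$, where $Q_b^\p$ is a non-zero orthogonal projection of $L^2(\p\Omega)$ which preserves the eigenspaces of $K_0$.
\end{lem}

\begin{proof}
The projection $Q_b$ commutes with all bounded functions of $\sigma$. So it preserves $L^2(\mathcal C)$ and acts there by a bounded measurable family of projections $Q(r)$ of $L^2(\p\Omega)$. For $\phi,\psi\in C^\infty(\p\Omega)$ set
\[
m(r):=\la Q(r)\phi,\psi\ra,\qquad k(r):=\la Q(r)K_r\phi,\psi\ra-\la Q(r)\phi,K_r\psi\ra .
\]
Let $\xi,\zeta\in C_c^\infty(-\varepsilon,\varepsilon)$ be real. The identity $\la Q_bLu,v\ra=\la Q_bu,Lv\ra$ for $u=\xi\otimes\phi$ and $v=\zeta\otimes\psi$ reads
\[
\int m\,(\xi\zeta''-\xi''\zeta)\,dr+\int k\,\xi\zeta\,dr=0 .
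\]
The first integral is antisymmetric in $(\xi,\zeta)$ and the second is symmetric, so both vanish. Choosing $\zeta=1$ and then $\zeta=r$ on $\supp\xi$, we find $m''=0$ and $(rm)''=0$ as distributions. Hence $m$ is constant. Letting $\phi,\psi$ run through a countable dense set, we conclude that $Q(r)$ equals a fixed projection $Q^\p_b$ for almost every $r$.

Now $k$ is continuous and vanishes. The identity $k(0)=0$ shows that $Q_b^\p$ preserves the eigenspaces of $K_0$. Finally, $Q_b^\p\neq0$ by Theorem \ref{thm:commute}(iii).
\end{proof}

\begin{lem}\label{lem:obs}
Let $Z$ be a non-empty open arc in a component $\Gamma$ of $\p\Omega$. There is $c>0$ such that $\|e\|^2_{L^2(Z)}\geq c\|e\|^2_{L^2(\Gamma)}$ for all eigenfunctions $e$ of $K_0$.
\end{lem}

\begin{proof}
Let $K_0e=\lambda e$, and parametrize $\Gamma$ by an interval. For large $\lambda$, variation of constants gives, uniformly on this interval,
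\[
e(z)=a_+e^{i\sqrt\lambda z}+a_-e^{-i\sqrt\lambda z}+O(\lambda^{-1/2})\|e\|_{L^2(\Gamma)} .
\]
The squared $L^2$ norm of the main term over a fixed interval $I$ is $(|I|+O(\lambda^{-1/2}))(|a_+|^2+|a_-|^2)$. This proves the claim for large $\lambda$. The remaining eigenspaces are finitely many and finite-dimensional. For them the claim follows from uniqueness for ordinary differential equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Fix $p\in W_1$. On each component $\Gamma$ of $\p\Omega$ choose a point closest to $p$. Its normal geodesic passes through $p$. By Lemma \ref{lem:transport} there are $\varepsilon'>0$ and arcs $Z_\Gamma\subset\Gamma$ such that, for each $\Gamma$,
\[
\cN_+(v)\leq\|v\|^2\qquad\mbox{for }v\in L^2((-\varepsilon',\varepsilon')\times Z_\Gamma).
\]

Let $b\in\Sigma$. By Lemma \ref{lem:tangential} there is a normalized eigenfunction $e$ of $K_0$ with $Q^\p_be=e$. By Lemma \ref{lem:obs}, one of the finitely many arcs $Z=Z_\Gamma$ satisfies $\kappa:=\|e\|^2_{L^2(Z)}\geq c_0$, where $c_0>0$ does not depend on $b$. Let $v:=\xi\otimes\one_Ze$ with a unit vector $\xi\in L^2(-\varepsilon',\varepsilon')$. Then $\|v\|^2=\kappa$, and
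\[
\|Q_bv\|\geq|\la Q_b^\p\one_Ze,e\ra|=\kappa .
\]
Thus $b\kappa^2\leq\cN_+(v)\leq\kappa$, and $b\leq c_0^{-1}$.

The same argument with $W_2$ and $\cN_-$ bounds $b^{-1}$. Proposition \ref{prop:bounded} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:gen}

Let $\cD$ be the space of smooth domains in $M$. The neighbourhoods of $\Omega\in\cD$ consist of the domains $\Omega_w$ bounded by the normal graphs of small functions $w\in C^\infty(\p\Omega)$. Being locally homeomorphic to Fr\'echet spaces, $\cD$ is a Baire space. For an eigenvalue $\lambda$ of $L$ let $\cD_\lambda$ be the set of all $\Omega\in\cD$ for which the functions
\begin{align}\label{eq:words}
P_\lambda\big(\one_\Omega\,P_\mu\one_\Omega\big),\qquad\mu\geq0,
\end{align}
span $\cH_\lambda$.

\begin{lem}\label{lem:dense}
The set $\cD_\lambda$ is open and dense in $\cD$.
\end{lem}

\begin{proof}
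Openness is clear, since $\cH_\lambda$ is finite-dimensional. Let $\phi_1,\dots,\phi_\ell$ be a real basis of $\cH_\lambda$. For a finite real measure $\nu$ on $M$ set
\[
A_{i\mu}(\nu):=\iint\phi_i(x)P_\mu(x,y)\,d\nu(x)\,d\nu(y).
\]
Then $\Omega\in\cD_\lambda$ if and only if the matrix $A(\one_\Omega dV_g)$ has rank $\ell$. Let $\mathcal U\subset\cD$ be non-empty and open.

\emph{Step 1: Point masses.} Consider the tuples $(x_1,\dots,x_{\ell+2})$ with the following two properties:
\begin{itemize}
\item the mutual distances of the points are positive and pairwise distinct;
\item no non-zero element of $\cH_\lambda$ vanishes at all of the points.
\end{itemize}
Level sets of distance functions are nowhere dense, and by (T1) so are nodal sets. Hence these tuples are dense in $M^{\ell+2}$. After a small deformation of a domain in $\mathcal U$, we find $\Omega\in\mathcal U$ whose boundary contains such a tuple, of diameter less than the injectivity radius.

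We claim that $A(\sum_a\delta_{x_a})$ has rank $\ell$. Suppose that $\phi\in\cH_\lambda$ satisfies $\sum_{a,a'}\phi(x_a)P_\mu(x_a,x_{a'})=0$ for all $\mu$. Multiply by $\cos(t\sqrt\mu)$ and sum over $\mu$. By (T4), the singularity at $t=d(x_a,x_{a'})$ forces $\phi(x_a)+\phi(x_{a'})=0$ for $a\neq a'$. There are at least three points, so $\phi$ vanishes at all of them, and $\phi=0$.

We may therefore choose $\mu_1,\dots,\mu_\ell$ such that $\det(A_{i\mu_k}(\sum_a\delta_{x_a}))\neq0$. Let $\psi:M\to\R^N$ collect real orthonormal bases of the spaces $\cH_{\mu_k}$ and the products of these basis functions with the $\phi_i$. Then
\[
\det(A_{i\mu_k}(\nu))=\Pi\Big(\int\psi\,d\nu\Big)
\]
for a homogeneous polynomial $\Pi$ of degree $2\ell$. Let $\mathcal U'\subset\mathcal U$ be an open neighbourhood of $\Omega$ such that the boundary of each domain in $\mathcal U'$ contains points $x_a'$ with $\Pi(\sum_a\psi(x'_a))\neq0$.

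\emph{Step 2: The moments of nearby domains.} Choose $\Omega'\in\mathcal U'$ such that $Y:=\operatorname{span}\psi(\p\Omega')$ has maximal dimension. By Step 1, $\Pi$ does not vanish identically on $Y$.

We claim that $\psi$ maps a neighbourhood of $\p\Omega'$ into $Y$. Otherwise there are points $x$ with $\psi(x)\notin Y$ which converge to some $x_*\in\p\Omega'$. Since $\p\Omega'$ has no isolated points, $Y$ is spanned by the values of $\psi$ at finitely many points of $\p\Omega'\setminus\{x_*\}$. A small deformation near $x_*$ keeps these points on the boundary and makes the boundary pass through one of the points $x$. This contradicts maximality.

Hence, for small $w$, the vector $m(w):=\int_{\Omega'_w}\psi\,dV_g$ lies in $m(0)+Y$. The derivative of $m$ at zero is $w\mapsto\int_{\p\Omega'}w\psi\,dS$, which maps onto $Y$. We apply the inverse function theorem on a suitable finite-dimensional space of functions $w$. It shows that the vectors $m(w)$ with $\Omega'_w\in\mathcal U'$ cover a neighbourhood of $m(0)$ in $m(0)+Y$.

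If $\Pi$ vanished at all of these vectors, it would vanish on $m(0)+Y$. Since $\Pi(y)=\lim_{t\to\infty}t^{-2\ell}\Pi(m(0)+ty)$, it would then vanish on $Y$, which is false. So some $\Omega'_w\in\mathcal U$ belongs to $\cD_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The set $\mathcal G:=\bigcap_\lambda\cD_\lambda$ is residual by Lemma \ref{lem:dense}. Let $\Omega\in\mathcal G$. Since $\cH_0$ consists of the constants, $Q_b1=1$ for some $b\in\Sigma$. By Theorem \ref{thm:commute}(ii), this $Q_b$ fixes all functions \eqref{eq:words}. It therefore fixes every $\cH_\lambda$, so $Q_b=\mathrm{Id}$ and $\Sigma=\{b\}$. Proposition \ref{prop:bounded} applies.
\end{proof}

\section{The examples}\label{sec:ex}

The construction rests on an identity for reversed words in two matrices of determinant one. It is a relative of the classical trace identities in $SL_2$; see \cite{H72}.

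Let $\beta\in C_c^\infty((0,1))$ be non-negative and positive exactly on an interval. Assume that $\beta$ is not symmetric about the midpoint of this interval. On $\R/10\Z$ define
\[
p_1(x):=1+\sum_{k\in\{0,3,7,9\}}\beta(x-k),\qquad p_2(x):=1+\sum_{k\in\{0,4,7,8\}}\beta(x-k).
\]
On $(\R/10\Z)\times\T^{n-1}$ consider the metrics $g_j:=dx^2+p_j(x)^2|dz|^2$. They agree on
\[
E_1:=(0,3)\times\T^{n-1}\qquad\mbox{and}\qquad E_2:=(5,8)\times\T^{n-1}.
\]
Let $\Omega$ be the complement of $\overline{E_1}\cup\overline{E_2}$.

\begin{lem}\label{lem:noniso}
The metrics $g_1,g_2$ are not isometric, and neither are their products with a circle.
\end{lem}

\begin{proof}
In both cases the scalar curvature is the function
\[
-2(n-1)\frac{p_j''}{p_j}-(n-1)(n-2)\frac{(p_j')^2}{p_j^2}
\]
of $x$ alone. It vanishes on an interval where $p_j=1$. By uniqueness for ordinary differential equations it does not vanish identically. So for $j=1$ it has non-zero derivative at some $x_0$, and the hypersurface $\{x=x_0\}$ is a component of a level set of the scalar curvature.

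An isometry must map this hypersurface onto a component of a level set, and hence onto a hypersurface $\{x=x_0'\}$. Following normal geodesics, we see that it maps $\{x=x_0+t\}$ onto $\{x=x_0'\pm t\}$ for all $t$. Comparing the volumes of these hypersurfaces gives $p_1(x_0+t)=p_2(x'_0\pm t)$. The minus sign is excluded by the asymmetry of $\beta$. The plus sign is excluded because the cyclic sequences of gaps between the bumps, $(3,4,2,1)$ and $(4,3,1,2)$, are different.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}(ii)]
Let $k>0$, let $e$ be an eigenfunction of the flat torus $\T^{n-1}$ with eigenvalue $\mu$, and let $F\in C_c^\infty((0,3))$. Then $(L_j+k^2)^{-1}(F\otimes e)=u_j\otimes e$, where $u_j$ is the periodic solution of
\[
-p_j^{1-n}(p_j^{n-1}u_j')'+(\mu p_j^{-2}+k^2)u_j=F .
\]
For the homogeneous equation, crossing a unit interval $[m,m+1]$, $m\in\Z$, multiplies the row vector $(u,p_j^{n-1}u')$ from the right by a matrix of determinant one. We call this matrix $\ma$ if the interval carries a bump, and $\mb$ if it does not. The intervals $(0,3),(3,5),(5,8),(8,10)$ correspond to the products
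\[
\ma\mb^2,\ \ma\mb,\ \mb^2\ma,\ \mb\ma\quad\mbox{for }j=1,\qquad\qquad
\ma\mb^2,\ \mb\ma,\ \mb^2\ma,\ \ma\mb\quad\mbox{for }j=2 .
\]
Let $X_j$ be the row vector of $u_j$ at $x=5$. Going once around the circle, we obtain
\begin{align}\label{eq:round}
X_1\big[(\ma\mb)^{-1}-\mb^2\ma\,(\mb\ma)\,\ma\mb^2\big]=Z=X_2\big[(\mb\ma)^{-1}-\mb^2\ma\,(\ma\mb)\,\ma\mb^2\big].
\end{align}
Here $Z$ is the contribution of $F$ on $(0,3)$, which does not depend on $j$.

Put $J:=\ma\mb-\mb\ma$. The Cayley--Hamilton theorem gives
\[
\ma J\ma=\mb J\mb=J,\qquad(\ma\mb)^{-1}-(\mb\ma)^{-1}=-J .
\]
So the two matrices in square brackets in \eqref{eq:round} differ by $-J+\mb^2\ma J\ma\mb^2=0$. Their common value is invertible, because the homogeneous equation has no non-zero periodic solution. Hence $X_1=X_2$, and $u_1=u_2$ on $(5,8)$.

By density, $\la(L_j+k^2)^{-1}f,h\ra$ is independent of $j$ for all $f\in L^2(E_1)$, $h\in L^2(E_2)$ and $k>0$. Continuing meromorphically in $k^2$ and comparing residues, we find
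\begin{align}\label{eq:example}
\la P^1_\lambda f,h\ra=\la P^2_\lambda f,h\ra\qquad\mbox{for all }\lambda\geq0,\ f\in L^2(E_1),\ h\in L^2(E_2).
\end{align}
Thus the local data agree.

The potential $q=0$ is admissible, since $\widetilde H^s(\Omega)$ contains no non-zero constant. If we had $\Lambda_1=\Lambda_2$, then Theorem \ref{thm:exterior} would contradict Lemma \ref{lem:noniso}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $Y_j$ be the two manifolds just constructed, in dimension $n-1\geq2$, and let $P^j_\lambda$ denote their eigenprojections. Let $I,I'\subset S^1$ be open arcs with disjoint closures. Set
\[
M_j:=S^1\times Y_j,\qquad\Omega_j:=I\times Y_j,\qquad W_i:=I'\times E_i,\qquad O:=W_1\cup W_2 .
\]
By Lemma \ref{lem:noniso}, $M_1$ and $M_2$ are not isometric.

The projections $\mathrm{Id}\otimes P^j_\lambda$ commute with the Laplacian of $M_j$ and preserve $\widetilde H^s(\Omega_j)$. The exterior problem therefore decouples into exterior problems for $(-\p_y^2+\lambda)^s$ on $I\subset S^1$. For $f_0,h_0\in C_c^\infty(I')$, $f\in C_c^\infty(E_1)$ and $h\in C_c^\infty(E_2)$ this gives
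\[
\la\Lambda_j(f_0\otimes f),h_0\otimes h\ra=\sum_\lambda m_\lambda(f_0,h_0)\la P^j_\lambda f,h\ra .
\]
Here $m_\lambda$ is the Dirichlet-to-Neumann form of the one-dimensional problem, which does not depend on $j$. By \eqref{eq:example} and the density of finite sums of products, $\Lambda_1=\Lambda_2$.
\end{proof}

In this last example the geodesics normal to $\p\Omega_1$ are the circles $S^1\times\{y\}$. None of them meets both $O_1$ and $O_2$, in agreement with the remark at the end of Section \ref{sec:ext}.

\end{document}
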